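\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\d}{\,\mathrm{d}}

\title{Compactness and the Scaling Law of Stripe Domains in Nematic Elastomers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the energy of Barchiesi and DeSimone for nematic elastomers, whose Frank term is defined on the deformed configuration, as the Frank constant $\e^2$ tends to zero. The stress-free states form a connected set, so the director can turn at no elastic cost and no interfacial energy is built into the model. We prove that kinematic compatibility enforces one. In the plane, sequences of states with energy $O(\e)$ have strongly convergent subsequences. In three dimensions, we consider the incompressible trace formula and any affine boundary datum in the intermediate regime of DeSimone and Dolzmann. We show that the infimum of the energy exceeds the relaxed energy by an amount of exact order $\e^{2/3}$, and that low-energy deformations oscillate with amplitude of exact order $\e^{1/3}$. Both results are geometrically nonlinear and make no ansatz on the microstructure. The compactness proof regards the director as the Beltrami coefficient of the inverse deformation, which gives access to an infinite family of conservation laws.
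\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In the model of Barchiesi and DeSimone \cite{BD}, a state of a nematic elastomer consists of a deformation $y\colon\Omega\to\R^N$ and a director field $n\colon y(\Omega)\to\Sph^{N-1}$. Its energy is
\begin{equation}\label{eq:I}
I_\e(y,n)\coloneqq\int_\Omega W(Dy,n\circ y)\d x+\e^2\int_{y(\Omega)}|Dn|^2\d\xi .
\end{equation}
Here $\e^2$ is the ratio of the Frank constant to the rubber modulus, and the length $\e$ is far smaller than any sample. For $N=3$, the standard density is the trace formula of Bladon, Terentjev, and Warner \cite{BTW}. Up to a positive factor and an additive constant, it reads
\begin{equation}\label{eq:trace}
W(F,n)=|F|^2-\Big(1-\frac1r\Big)|F^\top n|^2\qquad\text{for }\det F=1,
\end{equation}
where $r>1$ measures the anisotropy of the polymer chains.

Stretched samples develop fine stripes \cite{KF}, and the Frank term is the only part of \eqref{eq:I} that can determine their size. In crystals with finitely many wells the mechanism is well understood. An interface costs $\e$ per unit area, so a pattern of period $\ell$ costs $\e/\ell$ per unit volume. Balancing this against an elastic boundary cost $\ell^2$ gives the energy $\e^{2/3}$.

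This reasoning does not apply to \eqref{eq:I}, because the set where $W$ is minimal is connected. There are in fact nontrivial stress-free textures without interfaces. For example, the planar spiral $z\mapsto z|z|^{i\vartheta}$ has constant principal stretches, equals the identity on the unit circle, and costs only $\e^2|\log\e|$. If textures of this kind could be repeated with period $\ell$, they would cost about $\e^2/\ell^2$, and the same balance would give the energy $\e$, up to logarithms. Thus even the exponent depends on a rigidity question: does fine microstructure require walls? We show that it does in the plane, and in three dimensions whenever the stress confines the director to a plane.

\subsection{Review of the literature}
For fixed $\e$, minimizers were obtained under successively weaker growth conditions in \cite{BD,BHM,HS}. Bresciani and Stroffolini \cite{BS} constructed quasistatic evolutions in the Orlicz-Sobolev setting, and relaxation at fixed $\e$ is treated in \cite{MO,SS}. The compactness of the directors in these works comes from the bound on $\|Dn\|_{L^2}$, which is lost as $\e\to0$.

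For $\e=0$, DeSimone and Dolzmann \cite{DD} computed the quasiconvex envelope of $\min_nW(\cdot,n)$. They found a liquid regime without stress, a solid regime without microstructure, and an intermediate regime in which stress and microstructure coexist. Applications to stretched sheets are given in \cite{CDD}. Exactly stress-free states, including spirals, are constructed in \cite{ADD,CDRZZ}. Smooth planar maps with constant principal stretches solve a hyperbolic system, whose rigidity was studied by Gevirtz \cite{Ge}. The width of stripes was estimated in \cite{VWT} within a one-dimensional ansatz for the walls.

Scaling laws without ansatz go back to Kohn and M\"uller \cite{KM}; see also \cite{Co} and, for a geometrically nonlinear two-well problem, \cite{CC}. These results rely on separated wells. The model case of compactness with a connected well is the Aviles-Giga functional \cite{JK,ADM,DKMO}, where the well is a circle. We are not aware of an earlier compactness theorem or sharp scaling law for \eqref{eq:I} as $\e\to0$.

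\subsection{Main results}
Our first result, Theorem \ref{thm:compact}, concerns $N=2$. It states that the bound $I_\e\le C\e$ implies strong compactness of the deformation gradients and of $n\otimes n$. The material may be compressible or incompressible. Only linear growth at infinity is required, so all the Orlicz growth conditions of \cite{HS,BS} are allowed. The result follows from Theorem \ref{thm:inclusion} on approximate differential inclusions, in which the order $\e$ is optimal.

Our second result, Theorem \ref{thm:scaling}, concerns $N=3$ and the density \eqref{eq:trace}. For every affine boundary datum $F_0$ in the intermediate regime, it gives
\[
c\,\e^{2/3}\le\inf I_\e-W_0|\Omega|\le C\,\e^{2/3},
\]
where $W_0$ is the relaxed density at $F_0$. For all states with excess energy of this order, $\|y-F_0x\|_{L^2}$ is comparable to $\e^{1/3}$, while $\|Dn\|_{L^2}$ is comparable to $\e^{-2/3}$. A smooth modulation with period $\e^{1/3}$ would have a much smaller director gradient. We also determine the dependence on the thickness of a slab.

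The main difficulty lies in the planar theorem. The well is a two-dimensional torus, parametrized by the director and by the local rotation of the body. As in \cite{JK,ADM,DKMO}, we use conservation laws whose production is controlled by $I_\e/\e$. These laws are not periodic in the rotation angle, and the energy controls neither the gradient nor the winding of this angle. We therefore replace the inverse deformation by an exact solution of the Beltrami equation determined by $n$. A similar replacement was used for Young measures in \cite{AF}. Since the Frank term is Eulerian, it is precisely the Dirichlet integral of the Beltrami coefficient, up to a constant. This yields a single-valued rotation angle with a controlled gradient. The angle also has an exponential moment, by a simple case of the holomorphic deformation method of \cite{AIPS}. The Young measure is then reduced to a point by a high-frequency limit, in the spirit of DiPerna \cite{DP}, followed by analytic continuation.

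Once this rigidity is available, the slicing argument for the lower bound and the branching construction for the upper bound follow the strategy of \cite{KM,Co}. We make the construction exactly volume preserving. We do not treat the three-dimensional liquid regime, where no stress selects a plane. Nor do we identify the limiting wall energy or claim that the three-dimensional infimum is attained.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the tools we use. The compactness result is proved in Section \ref{sec:compact} and the scaling law in Section \ref{sec:scaling}. The appendix contains an estimate for the Beltrami equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $\R^2$ with $\C$ and set $\partial\coloneqq\frac12(\partial_1-i\partial_2)$ and $\db\coloneqq\frac12(\partial_1+i\partial_2)$. A matrix $M\in\R^{2\times2}$ acts as $Mz=M^+z+M^-\bar z$ with $M^\pm\in\C$, so that $(Dw)^+=\partial w$ and $(Dw)^-=\db w$. Matrices carry the Frobenius norm, and $|E|$ is the Lebesgue measure of a set $E$. The letters $c$ and $C$ denote positive constants whose values may vary. Subsequences are not relabeled.

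\subsection{Admissible states}
Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain and $O\subset\R^N$ is a bounded open set. For the geometric image and the area formula, see \cite[Section 2]{BS}.

\begin{definition}[Admissible states]
The class $\mathcal Q(\Omega,O)$ consists of the pairs $(y,n)\in W^{1,1}(\Omega;\R^N)\times W^{1,2}(O;\Sph^{N-1})$ such that:
\begin{enumerate}[label=(\roman*)]
\item $y$ is almost everywhere injective and $\det Dy>0$ almost everywhere;
\item the geometric image of $y$ is $O$, up to a null set;
\item the inverse $u\coloneqq y^{-1}$ belongs to $W^{1,1}_{\rm loc}(O;\R^N)$.
\end{enumerate}
\end{definition}

For such states, the Frank term in \eqref{eq:I} is integrated over $O$, and
\begin{equation}\label{eq:cov}
Du\circ y=(Dy)^{-1}\ \text{a.e.},\qquad \int_O\psi\d\xi=\int_\Omega(\psi\circ y)\det Dy\d x\quad\text{for all measurable }\psi\ge0 .
\end{equation}
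The almost everywhere injective deformations considered in \cite{BHM,HS,BS} satisfy (i)--(iii), with $O$ their topological image. For $W^{1,2}$ maps in three dimensions which satisfy (i) and are prescribed near the boundary, (ii) and (iii) follow from the divergence identities \cite[Lemma 2.10]{BHMR}.

\subsection{The Beltrami equation}
Fix $\kappa\in(0,1)$ and a disc $B\subset\C$, and consider coefficients
\begin{equation}\label{eq:mu}
\mu\in C_c^\infty(B;\C),\qquad|\mu|\le\kappa .
\end{equation}
The following facts are classical; see \cite[Chapters 3 and 5]{AIM}.

\begin{proposition}[Beltrami equation]\label{prop:beltrami}
Let $\mu$ satisfy \eqref{eq:mu}.
\begin{enumerate}[label=(\roman*)]
\item There is a unique smooth diffeomorphism $f$ of $\C$, the principal solution, such that $\db f=\mu\,\partial f$ and $f(z)=z+O(1/z)$ at infinity. Every sequence of such maps has a subsequence converging locally uniformly to a homeomorphism.
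\item If $D\subset\C$ is open and $g\in W^{1,2}(D;\C)$ solves $\db g=\mu\,\partial g$, then $g=h\circ f$ with $h$ holomorphic in $f(D)$.
\item For every $e\in L^2(\C;\C)$ vanishing outside $B$, there is $v\in W^{1,2}_{\rm loc}(\C;\C)$ with $\db v-\mu\,\partial v=e$ and $\|Dv\|_{L^2}\le C(\kappa)\|e\|_{L^2}$.
\end{enumerate}
\end{proposition}

The next lemma is proved in the appendix.

\begin{lemma}[Logarithm of the derivative]\label{lem:log}
There are $b,C>0$, depending only on $\kappa$ and $B$, with the following property. If $\mu$ satisfies \eqref{eq:mu} and $f$ is the principal solution, then $\partial f=\exp\sigma$ for a smooth function $\sigma$ such that
\[
\|D\sigma\|_{L^2(\C)}\le C\|D\mu\|_{L^2(\C)},\qquad\int_B\big(|Df|^2+e^{b|\sigma|}\big)\le C .
\]
\end{lemma}

\subsection{Truncation and compensated compactness}
We use the case $p=1$ of \cite[Proposition A.1]{FJM}.

\begin{proposition}[Lipschitz truncation]\label{prop:trunc}
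Let $D$ be a disc, $w\in W^{1,1}(D;\C)$, and $R>0$. There is a Lipschitz map $\widetilde w$ with
\[
\|D\widetilde w\|_{L^\infty}\le CR,\qquad|\{\widetilde w\ne w\}|\le\frac CR\int_{\{|Dw|>R\}}|Dw|,
\]
where $C$ depends only on $D$.
\end{proposition}

\begin{proposition}[Div-curl lemma]\label{prop:divcurl}
Let $D$ be a disc, and let $(A_j,B_j)\to(A,B)$ and $(A_j',B_j')\to(A',B')$ weakly-$*$ in $L^\infty(D;\C^2)$. Suppose that $\db A_j-\partial B_j$ and $\db A'_j-\partial B'_j$ are bounded in $L^1(D)$. Then
\[
A_j\overline{A_j'}-B_j\overline{B_j'}\to A\overline{A'}-B\overline{B'}\qquad\text{weakly-$*$ in }L^\infty(D).
\]
\end{proposition}

\begin{proof}
The form $\omega_j\coloneqq A_j\d z+B_j\d\bar z$ has differential $(\db A_j-\partial B_j)\d\bar z\wedge\mathrm dz$. This is bounded in $L^1$ and in $W^{-1,\infty}$, hence precompact in $W^{-1,2}_{\rm loc}$. The same holds for $\omega_j'$. Since
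$\omega_j\wedge\overline{\omega_j'}=(A_j\overline{A_j'}-B_j\overline{B_j'})\d z\wedge\mathrm d\bar z$,
the claim is the lemma of Murat and Tartar \cite{Ta}, applied to real and imaginary parts.
\end{proof}

For the basic properties of Young measures, we refer to \cite{Mu}.

\section{Compactness result}\label{sec:compact}

\subsection{Setting of the problem}
In this section $N=2$. We fix two spontaneous stretches $\gamma_1>\gamma_2>0$.

\textbf{\em Elastic energy.} The set of stress-free states is
\begin{equation}\label{eq:Z2}
\mathcal Z_2\coloneqq\big\{(F,n)\in\R^{2\times2}\times\Sph^1:\ \det F>0,\ FF^\top=\gamma_1^2\,n\otimes n+\gamma_2^2\,n^\perp\otimes n^\perp\big\}.
\end{equation}
We assume that $W$ is a Borel function with values in $[0,+\infty]$ and that, for some $c_W>0$,
\begin{equation}\label{eq:W}\tag{W}
W(F,n)\ge c_W\min\big\{\dist^2((F,n),\mathcal Z_2),\ 1+|F|+\det F\big\}\qquad\text{whenever }\det F>0 .
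\end{equation}
After subtracting the minimum, this holds for every density as in \cite{BS} which is minimal exactly on $\mathcal Z_2$ and grows quadratically near this set.

\begin{theorem}[Compactness]\label{thm:compact}
Assume \eqref{eq:W}. Let $\e_j\to0^+$ and let $(y_j,n_j)\in\mathcal Q(\Omega,O)$ satisfy $I_{\e_j}(y_j,n_j)\le C\e_j$. Then, along a subsequence, $y_j$ converges strongly in $W^{1,1}(\Omega;\R^2)$ and $n_j\otimes n_j$ converges strongly in $L^1(O;\R^{2\times2})$. The gradient of the limit deformation has singular values $\gamma_1,\gamma_2$ almost everywhere.
\end{theorem}

\textbf{\em Eulerian formulation.} Set $a\coloneqq\frac12(\gamma_1^{-1}+\gamma_2^{-1})$ and $\kappa\coloneqq\frac{\gamma_1-\gamma_2}{\gamma_1+\gamma_2}\in(0,1)$, and define
\[
\mathcal K\coloneqq\big\{(M,q)\in\R^{2\times2}\times\C:\ |M^+|=a,\ |q|=1,\ M^-=\kappa qM^+\big\}.
\]
If $(F,n)\in\mathcal Z_2$ and $n$ is regarded as a complex number, the polar decomposition gives $F^{-1}z=ae^{i\phi}(z-\kappa n^2\bar z)$ for some $\phi\in\R$. Hence
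\begin{equation}\label{eq:ZK}
(F,n)\in\mathcal Z_2\quad\Longrightarrow\quad(F^{-1},-n^2)\in\mathcal K .
\end{equation}
Let $\Theta\coloneqq\min\{\dist(\cdot,\mathcal K),\dist^2(\cdot,\mathcal K)\}$. For an open set $U\subset\C$, we consider
\[
J_\e(w,q;U)\coloneqq\int_U\Theta(Dw,q)+\e^2|Dq|^2
\]
on the class $\mathcal A(U)$ of pairs $(w,q)\in W^{1,1}_{\rm loc}(U;\C)\times W^{1,2}_{\rm loc}(U;\C)$ with $|q|\le1$. We require neither injectivity of $w$ nor $|q|=1$, because both may fail on slices of a three-dimensional state.

\begin{theorem}[Compactness for the approximate inclusion]\label{thm:inclusion}
Let $\e_j\to0^+$ and let $(w_j,q_j)\in\mathcal A(U)$ satisfy $J_{\e_j}(w_j,q_j;U)\le C\e_j$. Then a subsequence of $(Dw_j,q_j)$ converges in $L^1_{\rm loc}(U)$ to a map with values in $\mathcal K$.
\end{theorem}

The bound $C\e_j$ cannot be weakened. The two matrices with $M^+=a(\sqrt{1-\kappa^2}\pm i\kappa)$ and $M^-=\pm a\kappa$ are rank-one connected. A laminate of them with $m_j$ layers, in which $q$ turns within strips of width $\e_j$, has energy $O(m_j\e_j)$ on a square. It has no strongly convergent subsequence, however slowly $m_j\to\infty$.

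\subsection{Conservation laws}
For each integer $k\ge1$, let $\alpha_k>1$ and $t_k>0$ be defined by
\begin{equation}\label{eq:param}
\kappa^2\alpha_k(\alpha_k-1)=k(k+1),\qquad t_k\coloneqq\frac{\kappa\alpha_k}{k+1}=\frac{k}{\kappa(\alpha_k-1)} .
\end{equation}
Since $\kappa\alpha_k=\frac\kappa2+\big((k+\frac12)^2-\frac{1-\kappa^2}4\big)^{1/2}$, we have
\begin{equation}\label{eq:asym}
\kappa\alpha_k-k<\frac{1+\kappa}2,\qquad\kappa\alpha_k-k\to\frac{1+\kappa}2,\qquad t_k<1,\qquad k(1-t_k)\to\frac{1-\kappa}2 .
\end{equation}
Given $\sigma\in\C$ and $Q\in\C\setminus\{0\}$, we write $P\coloneqq e^\sigma$, with real powers $P^\alpha\coloneqq e^{\alpha\sigma}$ and $\bar P^\alpha\coloneqq e^{\alpha\bar\sigma}$. Define
\[
A_k(\sigma,Q)\coloneqq P^{\alpha_k}\bar Q^{-k},\qquad B_k(\sigma,Q)\coloneqq t_k\,Q^{k+1}\bar P^{1-\alpha_k}.
\]
On the cylinder $\Sigma\coloneqq\{(i\phi,Q):\phi\in\R,\ |Q|=1\}$, these functions reduce to
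\begin{equation}\label{eq:onSigma}
A_k=e^{i\alpha_k\phi}Q^k,\qquad B_k=t_ke^{-i\phi}Q\,A_k .
\end{equation}

\begin{lemma}[Conservation laws]\label{lem:entropy}
Let $\sigma$ and $Q\ne0$ be smooth functions on an open set, with $\db P=\kappa\,\partial Q$. Then, writing $\alpha=\alpha_k$,
\begin{equation}\label{eq:entropy}
\db\big[A_k(\sigma,Q)\big]-\partial\big[B_k(\sigma,Q)\big]=\kappa\alpha\big(P^{\alpha-1}\bar Q^{-k}-Q^k\bar P^{1-\alpha}\big)\partial Q-k\big(P^\alpha\bar Q^{-k-1}-Q^{k+1}\bar P^{-\alpha}\big)\overline{\partial Q}.
\end{equation}
Both expressions in parentheses on the right-hand side vanish on $\Sigma$.
\end{lemma}

\begin{proof}
We have $\db\bar Q=\overline{\partial Q}$ and $\partial\bar P=\kappa\overline{\partial Q}$. The chain rule gives
\begin{align*}
\db\big[A_k(\sigma,Q)\big]&=\kappa\alpha P^{\alpha-1}\bar Q^{-k}\,\partial Q-kP^\alpha\bar Q^{-k-1}\,\overline{\partial Q},\\
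\partial\big[B_k(\sigma,Q)\big]&=t_k(k+1)Q^k\bar P^{1-\alpha}\,\partial Q-t_k\kappa(\alpha-1)Q^{k+1}\bar P^{-\alpha}\,\overline{\partial Q},
\end{align*}
and \eqref{eq:entropy} follows from \eqref{eq:param}. The last claim holds because $\bar\sigma=-\sigma$ and $\bar Q=Q^{-1}$ on $\Sigma$.
\end{proof}

The next lemma shows that these laws suffice to exclude oscillations.

\begin{lemma}[Reduction to a point]\label{lem:dirac}
Let $\nu$ be a probability measure on $\Sigma$, and denote integration against $\nu$ by $\langle\cdot\rangle$. Suppose that $\langle e^{b|\phi|}\rangle<+\infty$ for some $b>0$ and that
\begin{equation}\label{eq:comm}
\langle A_k\bar A_l-B_k\bar B_l\rangle=\langle A_k\rangle\overline{\langle A_l\rangle}-\langle B_k\rangle\overline{\langle B_l\rangle}\qquad\text{for all }k,l\ge1 .
\end{equation}
Then $\nu$ is a Dirac mass.
\end{lemma}

\begin{proof}
\textit{Step 1 (The support lies on a helix).}
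By \eqref{eq:onSigma}, the left-hand side of \eqref{eq:comm} equals $(1-t_kt_l)\langle A_k\bar A_l\rangle$. Consider the $2\times2$ Hermitian matrix formed by these numbers for the indices $k$ and $k+1$. By \eqref{eq:comm}, it equals $X\diag(1,-1)X^*$, where the rows of $X$ are $(\langle A_k\rangle,\langle B_k\rangle)$ and $(\langle A_{k+1}\rangle,\langle B_{k+1}\rangle)$. Its determinant is therefore $-|\det X|^2\le0$, that is,
\[
\big|\big\langle e^{i(\alpha_{k+1}-\alpha_k)\phi}Q\big\rangle\big|^2\ge\frac{(1-t_k^2)(1-t_{k+1}^2)}{(1-t_kt_{k+1})^2}.
\]
By \eqref{eq:asym}, the right-hand side tends to $1$ and $\alpha_{k+1}-\alpha_k\to1/\kappa$. Dominated convergence yields $|\langle e^{i\phi/\kappa}Q\rangle|=1$. Hence there is a constant $Q_0\in\Sph^1$ such that
\begin{equation}\label{eq:helix}
Q=Q_0e^{-i\phi/\kappa}\qquad\nu\text{-a.e.}
\end{equation}

\textit{Step 2 (The angle is constant).}
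Set $p\coloneqq1+1/\kappa$ and $s_k\coloneqq\alpha_k-k/\kappa$. By \eqref{eq:onSigma} and \eqref{eq:helix},
\[
A_k=Q_0^ke^{is_k\phi},\qquad B_k=t_kQ_0^{k+1}e^{i(s_k-p)\phi}\qquad\nu\text{-a.e.}
\]
Moreover, \eqref{eq:param} gives $t_k(p-s_k)=t_k\big(\frac{k+1}\kappa-(\alpha_k-1)\big)=s_k$. Define
\[
\Psi(s)\coloneqq1-\langle e^{is\phi}\rangle\langle e^{-is\phi}\rangle\qquad\text{for }s\in\R .
\]
For $k=l$, relation \eqref{eq:comm} reads $\Psi(s_k)=t_k^2\,\Psi(s_k-p)$. Thus the identity
\begin{equation}\label{eq:func}
(s-p)^2\,\Psi(s)=s^2\,\Psi(s-p)
\end{equation}
holds at every $s=s_k$. By \eqref{eq:asym}, we have $s_k<p/2$ and $s_k\to p/2$. The exponential moment makes $\Psi$ real analytic on $\R$, so \eqref{eq:func} holds for all $s\in\R$.

Consequently, $\Psi(s)/s^2$ is $p$-periodic on $(0,+\infty)$. It tends to zero at infinity because $0\le\Psi\le1$, so it vanishes identically. Thus $|\langle e^{is\phi}\rangle|=1$ for all $s>0$, which means that $\phi$ is $\nu$-almost everywhere constant. By \eqref{eq:helix}, so is $Q$.
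\end{proof}

\subsection{Proof of Theorem \ref{thm:compact} and Theorem \ref{thm:inclusion}}

\begin{proof}[Proof of Theorem \ref{thm:inclusion}]
Dividing $w_j$ by $a$, we may assume that $a=1$. Since $|Dw_j|\le C+\Theta(Dw_j,q_j)$ and $\Theta(Dw_j,q_j)\to0$ in $L^1(U)$, the sequence is equi-integrable and every limit in measure takes values in $\mathcal K$. Let $D$ be a disc whose concentric double $B$ is compactly contained in $U$. By a diagonal argument, it suffices to find a subsequence converging in measure on $D$. Constants below may depend on the discs, but not on $j$.

\textit{Step 1 (Truncation and smoothing).}
Choose $R$ so that $|M|\le2\Theta(M,q)$ whenever $|M|>R$. Proposition \ref{prop:trunc} provides uniformly Lipschitz maps $\widetilde w_j$ on $D$ with $|\{\widetilde w_j\ne w_j\}|\le C\e_j$. Mollifying $q_j$ at a sufficiently small scale, we find smooth functions $\widetilde q_j$ on $B$ with
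\[
|\widetilde q_j|\le1,\qquad\int_B|\widetilde q_j-q_j|^2\le\e_j,\qquad\int_B|D\widetilde q_j|^2\le\frac C{\e_j}.
\]
On bounded sets we have $\dist^2(\cdot,\mathcal K)\le C\Theta$. Therefore
\begin{equation}\label{eq:dist2}
\int_D\dist^2\big((D\widetilde w_j,\widetilde q_j),\mathcal K\big)\le C\e_j .
\end{equation}

\textit{Step 2 (Exact solutions of the Beltrami equation).}
Fix $\eta\in C_c^\infty(B;[0,1])$ with $\eta=1$ on $D$. Set $\mu_j\coloneqq\kappa\eta\widetilde q_j$ and let $f_j$ be the principal solution. Note that $\|D\mu_j\|_{L^2}^2\le C/\e_j$.

By \eqref{eq:dist2}, the function $\db\widetilde w_j-\mu_j\partial\widetilde w_j$, extended by zero outside $D$, has squared $L^2$ norm at most $C\e_j$. Let $v_j$ be the corresponding map from Proposition \ref{prop:beltrami}(iii), and put $g_j\coloneqq\widetilde w_j-v_j$. Then
\begin{equation}\label{eq:g}
\db g_j=\kappa\widetilde q_j\,\partial g_j\ \text{ in }D,\qquad\int_D|Dg_j-D\widetilde w_j|^2+\big(|\partial g_j|-1\big)^2+\big(1-|\widetilde q_j|\big)^2\le C\e_j .
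\end{equation}
By Proposition \ref{prop:beltrami}(ii), $g_j=h_j\circ f_j$ with $h_j$ holomorphic in $f_j(D)$. In particular, $g_j$ is smooth.

\textit{Step 3 (A single-valued rotation angle).}
Along a subsequence, $f_j$ converges locally uniformly to a homeomorphism $f$. Each compact subset of $f(D)$ is then contained in $f_j(D)$ for large $j$. Since
\[
\int_{f_j(D)}|h_j'|^2=\int_D\det Dg_j\le C,
\]
we may assume that $h_j'$ converges locally uniformly in $f(D)$ to a holomorphic function $H$. If $H$ vanished identically, then $\partial g_j=(h_j'\circ f_j)\partial f_j$ would tend to zero in $L^2_{\rm loc}(D)$ by Lemma \ref{lem:log}, contradicting \eqref{eq:g}. So the zeros of $H\circ f$ in $D$ are isolated.

Up to this countable set, $D$ is covered by countably many discs $D'\subset\subset D$ such that $H\circ f$ has no zero in $\overline{D'}$. It is enough to prove compactness in measure on one such disc.

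For large $j$, the function $h_j'\circ f_j$ has a smooth logarithm on $D'$, which can be chosen to converge uniformly. Its gradient is $((h_j''/h_j')\circ f_j)Df_j$, which is bounded in $L^2(D')$. Adding the logarithm of $\partial f_j$ from Lemma \ref{lem:log}, we obtain smooth functions $\sigma_j$ on $D'$ with
\begin{equation}\label{eq:sigma}
P_j\coloneqq e^{\sigma_j}=\partial g_j,\qquad\int_{D'}|D\sigma_j|^2\le\frac C{\e_j},\qquad\int_{D'}e^{b|\sigma_j|}\le C .
\end{equation}
Set $Q_j\coloneqq\widetilde q_jP_j$. Then $\db g_j=\kappa Q_j$, and hence $\db P_j=\kappa\,\partial Q_j$. By \eqref{eq:g}, the function $\Delta_j\coloneqq\big||P_j|-1\big|+\big||Q_j|-1\big|$ satisfies
\begin{equation}\label{eq:Delta}
\int_{D'}\Delta_j^2\le C\e_j .
\end{equation}

\textit{Step 4 (Production estimate).}
Take $\zeta\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. Let $\widehat A_k$ and $\widehat B_k$ be the products of $A_k$ and $B_k$ with $\zeta(|P|)\zeta(|Q|)$. These are bounded smooth functions on $\C^2$ which agree with $A_k$ and $B_k$ on $\Sigma$.

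On the set where $|P_j|,|Q_j|\in[\frac12,2]$, we have $|DP_j|+|DQ_j|\le C(|D\sigma_j|+|D\widetilde q_j|)$. On the same set, the two parentheses in \eqref{eq:entropy} are bounded by $C_k\Delta_j$. This bound is uniform in $\operatorname{Im}\sigma_j$, because in each parenthesis the two terms have the same argument. Finally, derivatives of $\zeta$ contribute only where $\Delta_j\ge c$. Lemma \ref{lem:entropy} thus gives
\[
\big|\db[\widehat A_k(\sigma_j,Q_j)]-\partial[\widehat B_k(\sigma_j,Q_j)]\big|\le C_k\,\Delta_j\big(|D\sigma_j|+|D\widetilde q_j|\big)\qquad\text{in }D' .
\]
By \eqref{eq:sigma}, \eqref{eq:Delta}, and the Cauchy-Schwarz inequality, the right-hand side is bounded in $L^1(D')$ for each fixed $k$.

\textit{Step 5 (Conclusion).}
By \eqref{eq:sigma} and \eqref{eq:Delta}, a subsequence of $(\sigma_j,Q_j)$ generates a Young measure $(\nu_z)_{z\in D'}$. For almost every $z$, this is a probability measure on $\Sigma$ with $\int e^{b|\phi|}\d\nu_z<+\infty$. By Step 4 and Proposition \ref{prop:divcurl}, almost every $\nu_z$ satisfies the countably many relations \eqref{eq:comm}. Lemma \ref{lem:dirac} shows that it is a Dirac mass.

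Therefore $(\sigma_j,Q_j)$ converges in measure on $D'$, and so do $Dg_j$ and $\widetilde q_j=Q_je^{-\sigma_j}$. Since $Dw_j-Dg_j$ and $q_j-\widetilde q_j$ tend to zero in measure, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We claim that $\Theta(F^{-1},-n^2)\det F\le CW(F,n)$ whenever $\det F>0$. In a small neighborhood of $\mathcal Z_2$, this follows from \eqref{eq:ZK} and \eqref{eq:W}. Outside that neighborhood, $W\ge c(1+|F|+\det F)$, and the claim follows from $|F^{-1}|\det F=|F|$.

Let $u_j\coloneqq y_j^{-1}$. By the claim and \eqref{eq:cov}, we have $J_{\e_j}(u_j,-n_j^2;O)\le C\e_j$. By Theorem \ref{thm:inclusion}, along a subsequence $n_j^2$ converges in $L^1(O)$, and hence so does $n_j\otimes n_j$. Moreover, $G_j\coloneqq(Du_j)^{-1}$ converges in measure to a bounded map $G$.

It remains to return to the reference configuration. The maps $y_j$ are uniformly bounded, and $Dy_j$ is equi-integrable by \eqref{eq:W}. So we may assume that $y_j$ converges in $L^1(\Omega)$. For measurable $E\subset O$, \eqref{eq:cov} and \eqref{eq:W} give
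\[
|y_j^{-1}(E)|\le\big|\{\det Dy_j<\gamma_1\gamma_2/2\}\big|+\frac{2|E|}{\gamma_1\gamma_2}\le C(\e_j+|E|).
\]
Given $\theta>0$, choose $\widetilde G\in C_c(\R^2;\R^{2\times2})$ which equals $G$ outside a subset of $O$ of measure $\theta$. Since $Dy_j=G_j\circ y_j$, we get
\[
\limsup_{j\to\infty}\big|\{|Dy_j-\widetilde G\circ y_j|>\theta\}\big|\le C\theta .
\]
As $\widetilde G\circ y_j$ converges in measure and $\theta$ is arbitrary, $Dy_j$ is a Cauchy sequence in measure. By equi-integrability it converges in $L^1(\Omega)$. The last assertion follows from \eqref{eq:W}.
\end{proof}

We record the form in which compactness enters the next section.

\begin{corollary}[Cost of microstructure]\label{cor:local}
Let $M_0\in\R^{2\times2}$ satisfy $|M_0^-|<\kappa|M_0^+|$. There is $c_0>0$ such that, for every open square $U$ of side $\ell$, every $0<\e\le c_0\ell$, and every $(w,q)\in\mathcal A(U)$,
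\[
J_\e(w,q;U)+\frac{\e}{c_0\ell^3}\int_U|w-M_0z|^2\ge\e\ell .
\]
\end{corollary}

\begin{proof}
By translation and scaling, we may assume that $U$ is the unit square. If the claim fails for $c_0=1/j$, there are $\e_j\le1/j$ and $(w_j,q_j)\in\mathcal A(U)$ with $J_{\e_j}(w_j,q_j;U)<\e_j$ and $\int_U|w_j-M_0z|^2<1/j$. If this happens for all $j$, Theorem \ref{thm:inclusion} gives $(M_0,q)\in\mathcal K$ for some $q$. This contradicts the assumption on $M_0$.
\end{proof}

\section{Scaling law in three dimensions}\label{sec:scaling}

\subsection{Setting of the problem}
Now $N=3$ and $W$ is the trace formula \eqref{eq:trace}.

\textbf{\em Boundary data.} Let $F_0\in SL(3)$ have singular values $\lambda_1\ge\lambda_2\ge\lambda_3$ with
\begin{equation}\label{eq:regime}
\lambda_3<r^{-1/6},\qquad\lambda_1/\lambda_2<r^{1/2}.
\end{equation}
This is the intermediate regime of \cite{DD}. It contains, for instance, all sufficiently large equibiaxial extensions.

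\textbf{\em State space.} With $O\coloneqq F_0\Omega$, we set
\[
\mathcal Q_0\coloneqq\big\{(y,n)\in\mathcal Q(\Omega,O):\ y-F_0x\in W^{1,2}_0(\Omega;\R^3),\ \det Dy=1\text{ a.e.}\big\}.
\]
No boundary condition is imposed on the director.

\textbf{\em Excess energy.} For $\e\ge0$, we define
\[
\mathcal E_\e(y,n)\coloneqq I_\e(y,n)-W_0|\Omega|,\qquad W_0\coloneqq\lambda_3^2+\frac2{\sqrt r\,\lambda_3}.
\]
Thus $\mathcal E_0$ is the elastic part of the excess.

\begin{theorem}[Scaling law]\label{thm:scaling}
Assume \eqref{eq:regime}.
\begin{enumerate}[label=(\roman*)]
\item \emph{Energy:} There are $c,C,\e_0>0$, depending on $r$, $F_0$, and $\Omega$, such that
\[
c\,\e^{2/3}\le\inf_{\mathcal Q_0}\mathcal E_\e\le C\,\e^{2/3}\qquad\text{for all }0<\e\le\e_0 .
\]
\item \emph{Low-energy states:} For every $\Lambda>0$, there are $c_\Lambda,C_\Lambda,\e_\Lambda>0$ with the following property. If $0<\e\le\e_\Lambda$ and $(y,n)\in\mathcal Q_0$ satisfies $\mathcal E_\e(y,n)\le\Lambda\e^{2/3}$, then each of the quantities
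\[
\int_\Omega|y-F_0x|^2\d x,\qquad\mathcal E_0(y,n),\qquad\e^2\int_O|Dn|^2\d\xi
\]
lies between $c_\Lambda\e^{2/3}$ and $C_\Lambda\e^{2/3}$.
\item \emph{Slabs:} Let $F_0=\diag(\lambda_1,\lambda_2,\lambda_3)$ and $\Omega=(0,1)^2\times(0,h)$ with $0<h\le1$. There are $c,C>0$, depending only on $r$ and $F_0$, such that
\[
c\,\e^{2/3}h^{1/3}\le\inf_{\mathcal Q_0}\mathcal E_\e\le C\,\e^{2/3}h^{1/3}\qquad\text{for all }0<\e\le ch .
\]
\end{enumerate}
The upper bounds are achieved by bi-Lipschitz deformations.
\end{theorem}

The energy is frame indifferent and isotropic. After rotating $\Omega$ and $O$, we may therefore assume from now on that $F_0=\diag(\lambda_1,\lambda_2,\lambda_3)$. Until the final subsection, constants depend only on $r$ and $F_0$.

\subsection{The excess density}
Set
\[
\delta\coloneqq\lambda_1\lambda_2=1/\lambda_3,\qquad\gamma_1\coloneqq r^{1/4}\sqrt\delta,\qquad\gamma_2\coloneqq r^{-1/4}\sqrt\delta,\qquad\gamma_3\coloneqq\lambda_3 .
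\]
The function $\Gamma(\tau)\coloneqq\tau^{-2}+2r^{-1/2}\tau$ is strictly convex on $(0,+\infty)$, and $\Gamma(\delta)=W_0$. The first inequality in \eqref{eq:regime} gives $\Gamma'(\delta)>0$ and $\gamma_1>\gamma_2>\gamma_3$. Define
\[
V(F,n)\coloneqq W(F,n)-W_0-\Gamma'(\delta)\big((\cof F)_{33}-\delta\big).
\]
The cofactor is a quadratic null Lagrangian, so $\int_\Omega(\cof Dy)_{33}\d x=\delta|\Omega|$ whenever $y-F_0x\in W_0^{1,2}$. Hence
\begin{equation}\label{eq:excess}
\mathcal E_0(y,n)=\int_\Omega V(Dy,n\circ y)\d x\qquad\text{for all }(y,n)\in\mathcal Q_0 .
\end{equation}
Let $\mathcal Z_2$ be the set \eqref{eq:Z2} for the present $\gamma_1,\gamma_2$, and put
\[
\mathcal Z\coloneqq\left\{\left(\begin{pmatrix}G&0\\0&\lambda_3\end{pmatrix},\begin{pmatrix}m\\0\end{pmatrix}\right):\ (G,m)\in\mathcal Z_2\right\}.
\]

\begin{lemma}[Quadratic growth of the excess]\label{lem:V}
For all $(F,n)\in SL(3)\times\Sph^2$, we have
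\[
c\dist^2((F,n),\mathcal Z)\le V(F,n)\le C\dist^2((F,n),\mathcal Z).
\]
\end{lemma}

\begin{proof}
Write $F=\sum_is_i\,a_i\otimes b_i$ with $s_1\ge s_2\ge s_3>0$ and orthonormal bases $(a_i)$ and $(b_i)$. With $\tau\coloneqq s_1s_2=1/s_3$, we have
\begin{equation}\label{eq:four}
\begin{split}
V(F,n)={}&\Big(1-\frac1r\Big)\sum_{i}(s_1^2-s_i^2)(a_i\cdot n)^2+\Big(\frac{s_1}{\sqrt r}-s_2\Big)^2\\
&+\big[\Gamma(\tau)-\Gamma(\delta)-\Gamma'(\delta)(\tau-\delta)\big]+\Gamma'(\delta)\big(\tau-(\cof F)_{33}\big).
\end{split}
\end{equation}
Let $a_{i3}\coloneqq a_i\cdot e_3$ and $b_{i3}\coloneqq b_i\cdot e_3$. Since $\cof F=\sum_is_i^{-1}a_i\otimes b_i$,
\begin{equation}\label{eq:cof}
\tau-(\cof F)_{33}=\frac12\sum_i\Big(s_i^{-1}(a_{i3}-b_{i3})^2+(\tau-s_i^{-1})(a_{i3}^2+b_{i3}^2)\Big).
\end{equation}
Thus the four terms in \eqref{eq:four} are nonnegative, and they all vanish on $\mathcal Z$. As $V$ is smooth on the manifold $SL(3)\times\Sph^2$ and grows at most quadratically, the upper bound follows.

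Suppose that $V\le v_0$ for a small constant $v_0$. The second and third terms give $|s_i-\gamma_i|^2\le CV$ for all $i$, so the singular values are uniformly separated. The first term then gives $|n\mp a_1|^2\le CV$ for one choice of sign. After possibly changing the signs of both $a_3$ and $b_3$, \eqref{eq:cof} gives $|a_3-e_3|^2+|b_3-e_3|^2\le CV$. Choose rotations $R'$ and $R''$ within distance $C\sqrt V$ of the identity with $R'a_3=R''b_3=e_3$. Then
\[
\Big(\sum_i\gamma_i\,R'a_i\otimes R''b_i,\ \pm R'a_1\Big)
\]
belongs to $\mathcal Z$ and lies within distance $C\sqrt V$ of $(F,n)$.

For arbitrary $(F,n)$, the second and third terms yield
\[
V\ge(s_1/\sqrt r-s_2)^2+2\delta^{-3}s_1s_2-C\ge c|F|^2-C .
\]
This proves the lower bound when $V\ge v_0$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}[Lower estimates]\label{prop:lower}
Let $(y,n)\in\mathcal Q_0$.
\begin{enumerate}[label=(\roman*)]
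\item If $\Omega$ lies between two horizontal planes at distance $h$, then
\[
\int_\Omega|y-F_0x|^2\d x\le Ch^2\,\mathcal E_0(y,n).
\]
\item There is $c_0>0$ with the following property. If $O$ contains the product of a horizontal square of side $L$ and a vertical interval of length $L'$, and $0<\e/c_0\le\ell\le L$, then
\[
\mathcal E_\e(y,n)+\frac\e{\ell^3}\int_\Omega|y-F_0x|^2\d x\ge c\,L^2L'\,\frac\e\ell .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Claim (i).} On $\mathcal Z$ we have $Fe_3=F_0e_3$. By Lemma \ref{lem:V} and \eqref{eq:excess}, it follows that $\int_\Omega|\partial_3(y-F_0x)|^2\le C\mathcal E_0$. Now apply the Poincar\'e inequality on vertical lines.

\emph{Claim (ii).} Write points of $O$ as $\xi=(z,\xi_3)$ with $z\in\C$. Let $u\coloneqq y^{-1}$, and define
\[
w\coloneqq u_1+iu_2,\qquad q\coloneqq-(n_1+in_2)^2,\qquad M_0\coloneqq\diag(\lambda_1^{-1},\lambda_2^{-1}).
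\]
Then $|q|\le1$ and $|Dq|\le2|Dn|$. The second inequality in \eqref{eq:regime} gives
\[
\frac{|M_0^-|}{|M_0^+|}=\frac{\lambda_1-\lambda_2}{\lambda_1+\lambda_2}<\frac{\sqrt r-1}{\sqrt r+1}=\kappa .
\]
Let $c_0$ be the corresponding constant from Corollary \ref{cor:local}.

Denote by $(\adj F)'$ the upper left $2\times2$ block of $\adj F$. The map $(F,n)\mapsto((\adj F)',-(n_1+in_2)^2)$ is quadratic and sends $\mathcal Z$ into $\mathcal K$, by \eqref{eq:ZK}. So if $(F,n)$ is at distance $\rho$ from $\mathcal Z$, its image is at distance at most $C(\rho+\rho^2)$ from $\mathcal K$. The value of $\Theta$ there is at most $C\rho^2$. Since $Du\circ y=\adj Dy$, Lemma \ref{lem:V} and \eqref{eq:cov} yield
\begin{equation}\label{eq:slice}
\int_O\Theta(D_zw,q)+\e^2|D_zq|^2\le C\mathcal E_\e(y,n),\qquad\int_O|w-M_0z|^2\le C\int_\Omega|y-F_0x|^2 .
\end{equation}

The square of side $L$ contains at least $L^2/(4\ell^2)$ disjoint open squares $U$ of side $\ell$. For almost every $\xi_3$ in the given interval, the pair $(w,q)(\cdot,\xi_3)$ belongs to $\mathcal A(U)$ for each of them. We apply Corollary \ref{cor:local}, sum over the squares, integrate in $\xi_3$, and use \eqref{eq:slice}.
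\end{proof}

\subsection{Upper bound}

\begin{proposition}[Volume-preserving branching]\label{prop:upper}
For every $\e>0$, there is $(y,n)\in\mathcal Q_0$, with $y$ bi-Lipschitz, such that
\[
\mathcal E_\e(y,n)\le C\e^{2/3}\int_\Omega\dist(x,\partial\Omega)^{-2/3}\d x .
\]
\end{proposition}

\begin{proof}
\textit{Step 1 (The two stripes).}
The upper left block of $F_0(I+s\,e_2\otimes e_1)$ has determinant $\gamma_1\gamma_2$ and squared norm $\lambda_1^2+\lambda_2^2+s^2\lambda_2^2$. By \eqref{eq:regime}, we have $\lambda_1^2+\lambda_2^2<\gamma_1^2+\gamma_2^2$. Hence there are $s_0>0$ and $n_\pm\in\Sph^2$ with
\begin{equation}\label{eq:stripes}
\big(F_0(I\pm s_0\,e_2\otimes e_1),\,n_\pm\big)\in\mathcal Z .
\end{equation}
Fix a smooth path $\widehat n\colon[-1,1]\to\Sph^2$ with $\widehat n(\pm1)=n_\pm$.

\textit{Step 2 (A branched potential).}
Define $T\in W^{2,\infty}(\R)$ by $T(s)\coloneqq\frac12(s^2-\frac14)$ for $|s|\le\frac12$ and $T(s+1)=-T(s)$. Then $S\coloneqq T''$ equals $\operatorname{sgn}\cos(\pi s)$. For $0\le\beta\le\frac13$, the function $S(s+\beta)+S(s-\beta)-S(s)$ takes the values $\pm1$ almost everywhere, and for $\beta=\frac13$ it equals $S(3s)$. An affine antiperiodic function is zero, so
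\begin{equation}\label{eq:triple}
T(s+\tfrac13)+T(s-\tfrac13)-T(s)=\tfrac19T(3s).
\end{equation}

Let $d\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI]{St}. It is comparable to $\dist(\cdot,\partial\Omega)$ and satisfies $|D^md|\le Cd^{1-m}$ for $m=1,2$. Define the local period $\ell$ and the functions $\omega$ and $\varrho$ by
\[
\ell\coloneqq\e^{1/3}d^{2/3}=3^{-\varrho},\qquad\omega\coloneqq\ell/d=(\e/d)^{1/3}.
\]
Then $|D^m\varrho|\le Cd^{-m}$ for $m=1,2$, and $\e/\ell=\omega^2$.

Choose a smooth function $\widehat\beta\colon[0,1]\to[0,\frac13]$ equal to $0$ near $0$ and to $\frac13$ near $1$. For $i\in\mathbb Z$, on the shell $\{i\le\varrho\le i+1\}$ put $s\coloneqq3^ix_1$ and $\beta\coloneqq\widehat\beta(\varrho-i)$, and define
\[
\psi_0\coloneqq s_0\,9^{-i}\big(T(s+\beta)+T(s-\beta)-T(s)\big),\qquad\chi_0\coloneqq S(s+\beta)+S(s-\beta)-S(s).
\]
By \eqref{eq:triple}, the formulas of adjacent shells agree near their common boundary.

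Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,+\infty)$. For a large constant $K$, set
\[
\psi\coloneqq\zeta\Big(\frac d{K\e}\Big)\psi_0,\qquad\chi\coloneqq\zeta\Big(\frac d{K\e}\Big)\chi_0,
\]
extended by zero to $\R^3$. Both are supported in $\{d\ge K\e\}$, where $\omega\le K^{-1/3}$. On this set, each phase $\varphi\in\{s,s+\beta,s-\beta\}$ satisfies
\begin{equation}\label{eq:phase}
|3^{-i}D\varphi-e_1|\le C\omega,\qquad9^{-i}|D^2\varphi|\le C\omega^2 .
\end{equation}
Moreover, $|\psi_0|\le C\ell^2$ and $|D\psi_0|\le C\ell$ there, and the $m$-th derivatives of the cutoff are bounded by $Cd^{-m}$. Therefore $\psi\in W^{2,\infty}(\R^3)$ and
\begin{equation}\label{eq:hess}
|D^2\psi-s_0\chi\,e_1\otimes e_1|\le C\min\{\omega,K^{-1/3}\}\qquad\text{a.e. in }\Omega,
\end{equation}
with $C$ independent of $K$.

The jumps of $\chi$ lie on the level sets $\{\varphi\in\frac12+\mathbb Z\}$. Let $d(x)\ge K\e$. If $K$ is large, the ball $B_x$ with centre $x$ and radius $\ell(x)$ lies in $\Omega$ and meets at most two shells. By \eqref{eq:phase}, the jumps in $B_x$ are contained in a bounded number of Lipschitz graphs over the $(x_2,x_3)$-plane, with bounded slopes. The cutoff contributes a gradient of size at most $C/\ell$. Thus $|D\chi|(B_x)\le C\int_{B_x}\ell^{-1}$, and Besicovitch's covering theorem gives
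\begin{equation}\label{eq:walls}
\e\,|D\chi|(\R^3)\le C\int_\Omega\frac\e\ell=C\int_\Omega\omega^2 .
\end{equation}
We fix $K$ so large that, in addition, \eqref{eq:hess} implies $|\partial_1\partial_2\psi|\le\frac12$.

\textit{Step 3 (Exact incompressibility).}
We use $\psi$ as a generating function. Define
\[
X(x)\coloneqq x-\partial_1\psi(x)\,e_2,\qquad Y(x)\coloneqq x-\partial_2\psi(x)\,e_1 .
\]
Each map changes a single coordinate, and its derivative in that coordinate is $1-\partial_1\partial_2\psi\ge\frac12$. Hence $X$ and $Y$ are bi-Lipschitz homeomorphisms of $\R^3$, with constants independent of $\e$, and $\det DX=\det DY$. They equal the identity outside a compact subset of $\Omega$, so they map $\Omega$ onto itself.

It follows that $y\coloneqq F_0\,Y\circ X^{-1}$ is a volume-preserving bi-Lipschitz map of $\Omega$ onto $O$ which equals $F_0x$ near $\partial\Omega$. By \eqref{eq:hess},
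\begin{equation}\label{eq:Dy}
\big|Dy\circ X-F_0(I+s_0\chi\,e_2\otimes e_1)\big|\le C\omega .
\end{equation}

\textit{Step 4 (Director and energy).}
Let $\chi_\e$ be a standard mollification of $\chi$ at scale $\e$. Define $n$ on $O$ by $n(F_0Y(x))\coloneqq\widehat n(\chi_\e(x))$. Since $|\chi|\le1$, we have
\[
\int_{\R^3}|\chi_\e-\chi|^2+\e^2|D\chi_\e|^2\le C\e\,|D\chi|(\R^3).
\]
On $\{d\ge2K\e\}$ we have $\chi=\pm1$. There, \eqref{eq:stripes}, \eqref{eq:Dy}, and Lemma \ref{lem:V} give
\[
V(Dy,n\circ y)\circ X\le C\big(\omega^2+|\chi_\e-\chi|^2\big).
\]
The same bound holds on $\{d<2K\e\}$, where $Dy\circ X$ is bounded and $\omega\ge c$. Changing variables and using \eqref{eq:excess} and \eqref{eq:walls}, we obtain $\mathcal E_\e(y,n)\le C\int_\Omega\omega^2$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scaling}}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
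\emph{Claim (i).} Since $\Omega$ is Lipschitz, $\dist(\cdot,\partial\Omega)^{-2/3}$ is integrable, and Proposition \ref{prop:upper} gives the upper bound. Fix a cube contained in $O$ and a number $\theta>0$. For small $\e$, Proposition \ref{prop:lower}(ii) applies with $\ell=\theta\e^{1/3}$ and gives
\begin{equation}\label{eq:theta}
\mathcal E_\e(y,n)+\theta^{-3}\int_\Omega|y-F_0x|^2\d x\ge c\,\theta^{-1}\e^{2/3}\qquad\text{for all }(y,n)\in\mathcal Q_0,
\end{equation}
with $c$ independent of $\theta$. The lower bound follows by taking $\theta=1$ and using Proposition \ref{prop:lower}(i).

\emph{Claim (ii).} The three upper bounds follow from $\mathcal E_0\ge0$ and Proposition \ref{prop:lower}(i). Taking $\theta=c/(2\Lambda)$ in \eqref{eq:theta} gives the lower bound for the displacement. Next, set $\mathcal F\coloneqq\e^2\int_O|Dn|^2$. For fixed $\theta>0$ and small $\e$, claim (i) with $\theta\e$ in place of $\e$ gives
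\[
\mathcal E_0+\theta^2\mathcal F\ge c\,\theta^{2/3}\e^{2/3}.
\]
Since $\mathcal E_0,\mathcal F\le\Lambda\e^{2/3}$, we deduce
\[
\mathcal E_0\ge(c\,\theta^{2/3}-\Lambda\theta^2)\,\e^{2/3},\qquad\mathcal F\ge\theta^{-2}(c\,\theta^{2/3}-\Lambda)\,\e^{2/3}.
\]
It remains to choose $\theta$ small in the first inequality and large in the second.

\emph{Claim (iii).} For the slab, $\int_\Omega\dist(x,\partial\Omega)^{-2/3}\d x\le Ch^{1/3}$, which gives the upper bound. For the lower bound, take $L=\lambda_2$, $L'=\lambda_3h$, and $\ell=\e^{1/3}h^{2/3}$. This choice is admissible in Proposition \ref{prop:lower}(ii) when $\e/h$ is small. Since $\e\ell^{-3}h^2=1$, the two parts of that proposition combine to give $\mathcal E_\e\ge c\,h\e/\ell=c\,\e^{2/3}h^{1/3}$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:log}]
Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms, so that $\db\mathcal C=I$ and $\partial\mathcal C=\mathcal S$. For $\lambda\in\C$ with $|\lambda|<1/\kappa$, let $f^\lambda$ be the principal solution with coefficient $\lambda\mu$. The classical construction in \cite[Chapter V]{Ah} and \cite[Section 5.2]{AIM} gives
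\[
f^\lambda=z+\mathcal C(I-\lambda\mu\mathcal S)^{-1}(\lambda\mu),\qquad\partial f^\lambda=\exp\sigma^\lambda,\qquad\sigma^\lambda\coloneqq\mathcal C(I-\lambda\mu\mathcal S)^{-1}(\lambda\,\partial\mu).
\]
Set $\sigma\coloneqq\sigma^1$ and fix $1<R<R'<1/\kappa$. Since $\mathcal S$ is an isometry of $L^2(\C)$, the Neumann series yields $\|D\sigma\|_{L^2}\le C\|D\mu\|_{L^2}$, as well as $\|Df^\lambda\|_{L^2(B)}\le C$ for $|\lambda|\le R'$.

For some $p>2$, the series also converges in $L^p$, uniformly for $|\lambda|\le R'$. Its terms are supported in $B$, and $\mathcal C$ maps $L^p(B)$ boundedly into the bounded continuous functions. Hence, for each $z$, the function $\lambda\mapsto\sigma^\lambda(z)$ is holomorphic in $\{|\lambda|<R'\}$ and vanishes at $\lambda=0$.

Let $m(z)\coloneqq\max_{|\lambda|\le R}\operatorname{Re}\sigma^\lambda(z)$. The function $\lambda\mapsto|\partial f^\lambda(z)|^2$ is subharmonic, so
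\[
e^{2m(z)}\le C\int_{\{|\lambda|<R'\}}|\partial f^\lambda(z)|^2\d\mathcal L^2(\lambda).
\]
Integrating over $B$ gives $\int_Be^{2m}\le C$. Finally, the Borel-Carath\'eodory inequality gives $|\sigma(z)|\le2m(z)/(R-1)$. The lemma follows with $b=R-1$.
\end{proof}

\end{document}
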